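\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Imag}{Im}

\title{Causal Inference for Spatial Treatments\\ without Counterfactual Locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Studies of spatial treatments often compare an inner ring around each treatment with an outer ring, arguing that the neighborhood of a treatment is chosen but its exact spot is not. Existing design-based theory does not cover this comparison and instead requires counterfactual locations and their probabilities. I determine what can be learned without them. Treatments follow an unknown point process that may depend on the potential outcomes and on the other treatments, subject only to boundedness and smoothness of its propensity surface. For general classes of smoothness and of effect decay, I characterize the minimax error over all estimators up to a logarithmic factor and show that a ring estimator attains it. With finite smoothness, the theory gives the irreducible error and the best outer ring. With effects of finite range, the rate is polynomial under a logit entry model and nearly parametric under Gaussian location noise. In the latter case the optimal weights have a closed form and, under a non-degeneracy condition, Conley standard errors are asymptotically exact.
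\end{abstract}

\paragraph{Keywords:} Causal inference, spatial treatments, design-based, ring method, unobserved confounding, minimax

\section{Introduction}

To measure the effect of a new plant, housing project, or neighbor, economists often compare units close to it with units somewhat farther away (Linden and Rockoff 2008; Currie et al.\ 2015; Diamond and McQuade 2019). The usual defense of this ring method is that location is random at short distances, however purposeful it is at long ones. Pollmann (2020) gave spatial treatments a design-based foundation and observed that randomization among candidate sites does not justify the ring comparison. His estimators use unrealized candidate sites, whose treatment probabilities must be known or determined by observables. This leaves open what local randomness alone can deliver, when the candidate sites are unknown and were selected on unobservables.

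I answer that question in three steps. First, I formalize local randomness as smoothness of an unknown propensity surface and derive finite-sample error bounds for ring estimators. Potential outcomes are fixed and need not be smooth in space, effects need not be additive, and no mixing condition restricts the treatment locations. Second, I prove that ring estimators are minimax among all estimators up to a logarithmic factor. Third, I compute the optimal rates in leading cases and give explicit weights and standard errors.

The main result, Theorem~\ref{thm:main}, takes the form of an uncertainty principle. A pattern in the average outcome around treatments can be due to confounding if it is as smooth as the propensity surface. It can be causal if it decays as fast as the effects do. The minimax error is the size of the largest pattern that does both, up to sampling noise. No estimator can attribute such a pattern correctly, and a suitably weighted outer ring removes everything else.

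The consequences depend on the smoothness. If the propensity has $p$ derivatives at scale $\sigma$ and effects decay like $r^{-q}$, the irreducible error is of order $\sigma^{-pq/(p+q)}$, and the best outer ring has radius of order $\sigma^{p/(p+q)}$. If treatments are displaced from arbitrary hidden sites by Gaussian noise of scale $\sigma$ and effects vanish beyond $d_0$, the effect next to a treatment can be estimated from $N$ individuals with error
\[
N^{-1/2}\exp\bigl(d_0\sqrt{\log N}/\sigma\bigr)
\]
up to logarithms. This rate is optimal for that degree of smoothness. A single estimator attains $N^{-1/2+o(1)}$ without knowing $\sigma$ or $d_0$.

The design-based literature takes the assignment mechanism as known or estimable from covariates (Pollmann 2020; Papadogeorgou et al.\ 2022; Borusyak and Hull 2023; Wang et al.\ 2025). Faridani and Leung (2026) allow decaying effects and prove minimax optimality among linear estimators when the researcher chooses the design. Butts (2023) justifies the ring method by parallel trends across distance. Work on spatial confounding restricts the confounding term in an outcome model (Paciorek 2010; Guan et al.\ 2023; Huang 2026). To my knowledge, none of these papers gives design-based guarantees or lower bounds under an unknown, confounded design.

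Several ideas are borrowed. The closest conceptual precedent is Eckles et al.\ (2025), who use known noise in a running variable to balance a latent confounder in regression discontinuity designs. Jitter methods for spike trains rest on a similar separation of scales (Amarasingham et al.\ 2012), and analytic continuation appears in bunching designs (Pollinger 2023; Caetano et al.\ 2025). The link between linear estimators and a modulus of continuity follows Donoho (1994) and Armstrong and Koles\'ar (2018). Here the smoothness restricts the design rather than a regression function, so the lower bound needs its own construction. The variance calculation adapts the analysis of point process innovations (Baddeley et al.\ 2008), and the limit theorem adapts the self-normalization of Comets and Jan\v{z}ura (1998). The explicit rates use classical tools of stable extrapolation (Akhiezer and Levin 1960; Batenkov et al.\ 2019).

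Section~\ref{sec:setup} introduces the model. Section~\ref{sec:main} contains the general theory and Section~\ref{sec:explicit} the explicit results. Section~\ref{sec:app} verifies the design assumption in two models of location choice. Section~\ref{sec:conc} concludes, and the appendix contains the proofs.

\section{Setup and notation}\label{sec:setup}

Individuals $i=1,\dots,N$ live at fixed points $r_i\in\R^2$. Let $B(x,t)$ be the closed disc of radius $t$ around $x$, and let $m(t)$ be the largest number of individuals in a disc of radius $t$. Throughout, $m(1)\le\bar m$ for a fixed $\bar m$. Each locally finite set $S\subset\R^2$ of treatment locations determines fixed potential outcomes $Y_i(S)$, measurable in $S$. The researcher observes the $r_i$, the realized set $\S$, and $\Y_i=Y_i(\S)$. Only $\S$ is random. With panel data, outcomes may be changes over time.

The marginal effect of a treatment at $s$ is $\tau_i(s\mid S)=Y_i(S\cup\{s\})-Y_i(S\setminus\{s\})$. Fix a distance bin $0\le a<b$ and let $w$ be the uniform probability density on $\{a\le|x|\le b\}$. Define
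\[
\Theta=\frac1N\sum_{i}\sum_{s\in\S}w(s-r_i)\,\tau_i(s\mid\S),\qquad
\hat n=\frac1N\sum_i\sum_{s\in\S}w(s-r_i).
\]
The ratio $\Theta/\hat n$ is the realized average effect of the treatment on the treated in the bin, and $E\Theta/E\hat n$ is the marginal estimand of Pollmann (2020). Because $\hat n$ is observed, I state results for $\Theta$.

\begin{assumption}[Decaying Effects]\label{as:decay}
For all $i$, $s$, and $S$, $|Y_i(S)|\le1$ and $|\tau_i(s\mid S)|\le\eta(|s-r_i|)$. The envelope $\eta:[0,\infty)\to[0,2]$ is nonincreasing, $\eta(b)>0$, and $\int_{\R^2}\eta(|x|)\,dx<\infty$.
\end{assumption}

I write $\eta(x)$ for $\eta(|x|)$. Effects have \emph{range} $d_0\ge b$ if $\eta(r)=2\cdot\ind\{r\le d_0\}$.

In continuous space, the propensity score is the conditional intensity $\lambda(s\mid S)$ of a treatment at $s$ given the other treatments. It is defined by the identity (Georgii 1976; Nguyen and Zessin 1979)
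\begin{equation}\label{eq:gnz}
E\sum_{s\in\S}F(s,\S\setminus\{s\})=E\int F(s,\S)\,\lambda(s\mid\S)\,ds\qquad\text{for all measurable }F\ge0 .
\end{equation}
For a Poisson process, $\lambda$ is the ordinary intensity.

To measure smoothness, let $\B_\Omega$ be the bounded real functions on $\R^2$ whose Fourier transform is supported in $B(0,\Omega)$. They have no detail at scales finer than about $1/\Omega$. Let $E_\Omega(g)=\inf_{f\in\B_\Omega}\|g-f\|_\infty$. Fix $\psi=e^{-\omega}$, where $\omega$ is nondecreasing, $\omega(0)=0$, $\omega(\Omega)\to\infty$, and $\log(1+\omega)$ is Lipschitz. Define
\[
\G=\{g:\ \|g\|_\infty\le1\text{ and }E_\Omega(g)\le\psi(\Omega)\text{ for all }\Omega\ge0\}.
\]
Polynomial decay of $\psi$ corresponds to finitely many derivatives, and exponential decay to analyticity.

\begin{assumption}[Locally Random Location]\label{as:smooth}
The set $\S$ has a conditional intensity, and $\lambda(\cdot\mid\S)/\Lambda\in\G$ almost surely for a constant $\Lambda>0$.
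\end{assumption}

Only $\Lambda$ and $\psi$ are specified. The surface $\lambda$ is unknown and may otherwise depend in any way on the potential outcomes and the other treatments. Constants $c,C>0$ may change from line to line and do not depend on $N$.

\section{Ring estimators: error bounds and optimality}\label{sec:main}

Let $v\in L^2(\R^2)$ vanish outside $B(0,R)$, where $R\ge b$, and put $K=w-v$. The \emph{ring estimator} with control weights $v$ is
\[
\hat\Theta_v=\frac1N\sum_i\Y_i\sum_{s\in\S}K(s-r_i).
\]
A uniform density $v$ on an outer ring gives an area-weighted version of the conventional comparison. Negative weights are allowed. Define
\[
\bias(v)=\sup_{g\in\G}\Bigl|\int Kg\Bigr|+\int|v|\,\eta .
\]
The first term measures confounding that the weights fail to balance. The second measures effects of the treatment on its own controls. Let $\Gamma=\sup_s\sum_i\eta(s-r_i)$, which is at most $C\bar m$.

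\begin{theorem}\label{thm:finite}
Under Assumptions~\ref{as:decay} and~\ref{as:smooth}, $\bigl(E(\hat\Theta_v-\Theta)^2\bigr)^{1/2}\le e(v)$, where
\[
e(v)=\Lambda\bias(v)+N^{-1/2}\Bigl(\sqrt{\Lambda\, m(2R)}\,\bigl(\|K\|_2+2\|v\|_2\bigr)+\Lambda\sqrt{\Gamma}\,\|K\|_1\Bigr).
\]
Hence $\hat\Theta_v\pm e(v)/\sqrt\alpha$ covers $\Theta$ with probability at least $1-\alpha$ for every $N$.
\end{theorem}

\begin{remark}
Controls may be exposed to other treatments, and treatments need not be isolated. Identity~\eqref{eq:gnz} holds the other treatments fixed, so their effects are balanced along with everything else.
\end{remark}

Let $\risk_N$ be the minimax root mean squared error for $\Theta$. The infimum is over all estimators. The supremum is over all locations with $m(1)\le\bar m$ and all potential outcomes and designs satisfying Assumptions~\ref{as:decay} and~\ref{as:smooth}. Define
\begin{align*}
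\rho(\epsilon,R)&=\sup\Bigl\{\int wg:\ g\in\G,\ \|(|g|-\eta)_+\|_{L^2(B(0,R))}\le\epsilon\Bigr\},\\
\rho_\infty&=\sup\Bigl\{\int wg:\ g\in\G,\ |g|\le\eta\text{ a.e.}\Bigr\},
\end{align*}
and set $R_N=(\log N)^4$ and $\rho_N=\rho(N^{-1/2},R_N)$.

\begin{theorem}\label{thm:main}
Fix $\psi$, $\eta$, $\Lambda$, $\bar m$, and the bin. There are constants $c,C>0$, with $c$ not depending on $\psi$, such that:
\begin{enumerate}[label=(\roman*)]
\item For all large $N$,
\[
c\,\rho_N\le\risk_N\le C(\log N)^4\rho_N .
\]
The upper bound is attained by the ring estimator whose radial weights minimize $\bias(v)+N^{-1/2}\|v\|_2$ over $L^2(B(0,R_N))$.
\item $c\,\rho_\infty\le\liminf_N\risk_N\le\limsup_N\risk_N\le\Lambda\rho_\infty$, and ring estimators attain the upper bound. In particular, a uniformly consistent estimator exists if and only if $\rho_\infty=0$.
\item $\sqrt N\risk_N\to\infty$.
\end{enumerate}
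\end{theorem}

\begin{remark}
The lower bound covers every estimator, including those that first learn counterfactual sites from the map of treatments. It uses only Poisson designs, so dependence between treatment locations costs at most a logarithmic factor. The bound $c\rho_N$ also applies to the worst-case length of any uniformly valid 95\% interval. The interval of Theorem~\ref{thm:finite} is therefore rate optimal up to logarithms, although its constants are conservative.
\end{remark}

\section{Explicit weights, rates, and standard errors}\label{sec:explicit}

\subsection{Weights in closed form}

Choose a radius $D\ge b$ and a frequency $\Omega\ge0$. Let $\zeta$ be an even cutoff that equals $1$ on $[0,\Omega+\frac12]$, vanishes beyond $\Omega+1$, and satisfies $|\zeta^{(j)}|\le C_0^j(j!)^2$ for a fixed $C_0$ and all $j\ge0$. Put
\begin{gather}
v^*(x)=\frac{\ind\{|x|>D\}}{\pi^2}\int_0^\infty\zeta(t)\,W(t)\,\sin\Bigl(t\sqrt{|x|^2-D^2}\Bigr)\,dt,\label{eq:v}\\
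W(t)=\int w(x)\,\frac{\sinh\bigl(t\sqrt{D^2-|x|^2}\bigr)}{\sqrt{D^2-|x|^2}}\,dx.\notag
\end{gather}

\begin{theorem}\label{thm:closed}
The weights~\eqref{eq:v} satisfy $\int v^*f=\int wf$ for every $f\in\B_\Omega$. Suppose that effects have range $d_0\le D\le\log N$ and that Assumption~\ref{as:smooth} holds. Let $v=v^*\ind_{B(0,R_N)}$ and $M=(2+\Omega)^2\exp\bigl((\Omega+1)\sqrt{D^2-a^2}\bigr)$. Then, for large $N$ and uniformly in $D$ and $\Omega$,
\[
\|v\|_\infty\le CM,\qquad \bias(v)\le\|K\|_1\psi(\Omega)+MN^{-2},\qquad
e(v)\le CM(\log N)^5\bigl(\psi(\Omega)+N^{-1/2}\bigr).
\]
\end{theorem}

\subsection{Rates}

\begin{theorem}\label{thm:rates}
Let $\sigma>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\omega(\Omega)=\sigma^2\Omega^2/2+O(\Omega)$ and effects have range $d_0$, then
\[
\risk_N=N^{-1/2}\exp\Bigl(\sigma^{-1}\sqrt{(d_0^2-a^2)\log N}\Bigr)(\log N)^{O(1)}.
\]
The weights of Theorem~\ref{thm:closed} attain this rate with $D=d_0$ and $\psi(\Omega)=N^{-1/2}e^{-\sqrt{\log N}}$.
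\item If $\omega(\Omega)=\sigma\Omega+O(1)$ and effects have range $d_0$, then
\[
\risk_N=N^{-\theta(a)/2}(\log N)^{O(1)},\qquad
\theta(r)=\frac2\pi\arcsin\frac{\cosh(\pi r/2\sigma)}{\cosh(\pi d_0/2\sigma)}.
\]
\item If $\omega(\Omega)=\sigma^2\Omega^2/2+O(\Omega)$ and $\eta(r)=e^{-r^2/2\ell^2}$, then $\risk_N\to0$ when $\ell<\sigma$, and $\liminf\risk_N>0$ when $\ell>\sigma$.
\item Let $\psi(\Omega)=\min\{1,(\sigma\Omega)^{-p}\}$ and $\eta(r)=\min\{1,r^{-q}\}$, with $p>0$ and $q>2$. As $\sigma\to\infty$, both $\liminf_N\risk_N$ and $\limsup_N\risk_N$ are of exact order $\sigma^{-pq/(p+q)}$. This order is attained by weights on the ring $r_*\le|x|\le2r_*$, where $r_*=\sigma^{p/(p+q)}$. If $p<2$, uniform weights on that ring suffice.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iv) gives the conventional method a design-based justification and resolves the trade-off between a contaminated outer ring and an incomparable one. It also shows that under finite smoothness the intervals must allow for a bias that does not shrink with $N$.
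\end{remark}

\begin{remark}\label{rem:free}
In the setting of part (i), take $D=(\log N)^{1/6}$ and $\Omega=(\log N)^{2/3}$. Then $\psi(\Omega)\le1/N$ eventually and $M=\exp(O((\log N)^{5/6}))$. By Theorem~\ref{thm:closed}, this one estimator has error $N^{-1/2+o(1)}$ for every $\sigma$, $\Lambda$, and finite $d_0$.
\end{remark}

\subsection{Standard errors}

Let $\hat X_i=\Y_i\sum_{s\in\S}K(s-r_i)$, and form the Conley (1999) statistic
\[
\hat Q=\sum_{i,j}\ind\{|r_i-r_j|\le2R_N\}\,\hat X_i\hat X_j .
\]

\begin{theorem}\label{thm:clt}
Suppose that Assumptions~\ref{as:decay} and~\ref{as:smooth} hold with range $d_0$, and that $Y_i(S)$ depends only on $S\cap B(r_i,d_0)$. Let $v_N$ be bounded and vanish outside $\{d_0<|x|\le R_N\}$, and put $k_N=\|w-v_N\|_\infty$. Assume:
\begin{enumerate}[label=(\alph*)]
\item for every $A$, $(\log N)^A/k_N\to0$ and $(\log N)^A\sqrt N\bias(v_N)/k_N\to0$;
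\item for some $A$, $\Pr\bigl(\hat Q\ge Nk_N^2(\log N)^{-A}\bigr)\to1$.
\end{enumerate}
Then $N(\hat\Theta_{v_N}-\Theta)/\hat Q^{1/2}\stackrel{d}{\to}\mathcal N(0,1)$. In the setting of Theorem~\ref{thm:rates}(i), condition (a) holds for the weights given there and for those of Remark~\ref{rem:free}.
\end{theorem}

\begin{remark}
Condition (b) is a non-degeneracy requirement on an observable quantity, which I assume rather than derive. Heterogeneous effects can make design-based Conley standard errors too large or too small (Pollmann 2020). That problem disappears here, because the control weights grow and the contribution of the effects to $\hat Q$ is of lower order.
\end{remark}

\section{Application: two models of location choice}\label{sec:app}

\paragraph{Hidden sites with imprecise placement.}
Candidate sites $a_j$, boundedly many per unit disc, are activated independently with probabilities $\pi_j\le1-c$. An activated treatment is placed at $a_j$ plus independent noise with the $\mathcal N(0,\sigma^2I)$ density $\varphi_\sigma$. The $a_j$ and $\pi_j$ are unobserved and may be arbitrary functions of the potential outcomes. This is the ideal experiment of Pollmann (2020) with the design hidden and noise added. The contribution of site $j$ to the left side of~\eqref{eq:gnz} is
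\[
\frac{\pi_j}{1-\pi_j}\,E\Bigl[\ind\{j\text{ inactive}\}\int F(s,\S)\varphi_\sigma(s-a_j)\,ds\Bigr],
\]
so $\lambda(s\mid\S)=\sum_j\frac{\pi_j}{1-\pi_j}\Pr(j\text{ inactive}\mid\S)\,\varphi_\sigma(s-a_j)$. This function is entire and bounded by $Ce^{|y|^2/2\sigma^2}$ at $x+iy$. By Lemma~\ref{lem:tube} in the appendix, Assumption~\ref{as:smooth} holds with $\omega(\Omega)=(\sigma^2\Omega^2/2-C\Omega)_+$ and $\Lambda$ large enough. The upper bounds in Theorem~\ref{thm:rates}(i) and (iii) apply.

\paragraph{Strategic entry.}
Let $k(x)=(\ell^2+|x|^2)^{-2}$, and suppose that entry follows the logit form
\[
\lambda(s\mid S)=\exp\Bigl(\alpha_0+\sum_i\beta_i\,k(s-r_i)-\gamma\sum_{s'\in S}k(s-s')\Bigr),\qquad\gamma\ge0 .
\]
Firms value access to customers and avoid competitors. The bounded coefficients $\beta_i$ are unobserved and may equal the potential outcomes themselves. For $z=x+iy$ with $|y|\le\ell/\sqrt2$, the number $\ell^2+z\cdot z$ has real part at least $\ell^2/2+|x|^2$ and argument at most $\pi/4$ in absolute value. Hence $\operatorname{Re}k(z)\ge0$, and $\lambda(z\mid\S)$ is holomorphic and bounded uniformly in $\S$. By Lemma~\ref{lem:tube}, Assumption~\ref{as:smooth} holds with $\omega(\Omega)=\sigma\Omega$ for any $\sigma<\ell/\sqrt2$ and $\Lambda$ large enough. Effects of finite range are therefore estimable at a polynomial rate, however strong the competition.

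\section{Conclusion}\label{sec:conc}

Local randomness of location is enough to support design-based inference for spatial treatments, and ring estimators exploit it as well as any estimator can, up to logarithms. The error is governed by how far a smooth propensity can imitate a localized effect. Consistency requires a very smooth propensity and fast decay of effects. Otherwise the theory gives valid intervals whose limiting width cannot be improved beyond a constant. The smoothness assumption is substantive: it excludes sharp zoning boundaries near the individuals studied, and it is not nested with the assumption of known discrete candidate sites. The exact logarithmic factors, and the exact rate in Theorem~\ref{thm:rates}(iii), remain open.

\appendix
\section{Proofs}

I use the following standard facts (Boas 1954). A bounded real $f$ belongs to $\B_\Omega$ if and only if it extends to an entire function with $|f(x+iy)|\le\|f\|_\infty e^{\Omega|y|}$. Its $j$th directional derivatives are then bounded by $\Omega^j\|f\|_\infty$ (Bernstein's inequality). Also $\B_\Omega\B_{\Omega'}\subset\B_{\Omega+\Omega'}$.

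The average $F(r)$ of $f\in\B_\Omega$ over the circle of radius $r$ is an even entire function with $|F(z)|\le\|f\|_\infty e^{\Omega|\Imag z|}$. Conversely, let $F$ be even, entire of exponential type $\Omega$, and real and bounded on $\R$. Then $F(|x|)\in\B_\Omega$, because $|\Imag\sqrt{z\cdot z}|\le|\Imag z|$ on $\mathbb C^2$.

The class $\G$ is convex, symmetric, invariant under rigid motions, and contains $1$. By Bernstein's inequality and the Arzel\`a--Ascoli theorem, the infimum in $E_\Omega$ is attained and $\G$ is compact under locally uniform convergence.

Fix a probability density $\kappa\in\B_1$ with $\kappa(x)\le Ce^{-c\sqrt{|x|}}$. One example is the normalized square of the Fourier transform of a radial Gevrey bump supported in $B(0,1/2)$. Being analytic, $\kappa$ is positive almost everywhere.

\begin{lemma}\label{lem:tube}
Let $g$ be real on $\R^2$, holomorphic on $\{|\Imag z|<t_0\}$, and bounded by $M(t)$ on $\{|\Imag z|\le t\}$ for $t<t_0$. For $\Omega\ge4$,
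\[
E_\Omega(g)\le C\sum_{k\in\mathbb Z^2,\ |k|>\Omega-2}\ \inf_{0\le t<t_0}M(t)e^{-t(|k|-2)}.
\]
\end{lemma}

\begin{proof}
Choose $\phi$ whose Fourier transform is smooth, supported in $[-1,1]^2$, and has integer translates summing to one. Then $\int|\phi(u+iy)|\,du\le Ce^{2|y|}$. Let $g_k(x)=\int g(x-u)e^{ik\cdot u}\phi(u)\,du$. Shifting the contour by $itk/|k|$ gives $\|g_k\|_\infty\le CM(t)e^{-t(|k|-2)}$. Now $g=\sum_kg_k$, and the real part of the sum over $|k|\le\Omega-2$ lies in $\B_\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

Let $\xi(s,S)=\sum_iK(s-r_i)Y_i(S)$. Then $N(\hat\Theta_v-\Theta)=T(\S)-U$, where
\[
T(S)=\sum_{s\in S}\xi(s,S\setminus\{s\}),\qquad U=\sum_{s\in\S}\sum_iv(s-r_i)\,\tau_i(s\mid\S).
\]
For a nonnegative function $A$, two uses of~\eqref{eq:gnz} give
\begin{equation}\label{eq:second}
E\Bigl(\sum_{s\in\S}A(s)\Bigr)^2\le\Lambda\int A^2+\Lambda^2\Bigl(\int A\Bigr)^2 .
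\end{equation}
If $A(s)=\sum_ih(s-r_i)$ with $h\ge0$ supported in $B(0,R)$, then $\int A=N\|h\|_1$ and $\int A^2\le Nm(2R)\|h\|_2^2$. Taking $h=|v|\eta$ yields
\[
(EU^2)^{1/2}\le N\Lambda\int|v|\eta+2\sqrt{N\Lambda m(2R)}\,\|v\|_2 .
\]

Now take $h=|K|$. Then $|\xi|\le A$, and $ET^2<\infty$ by~\eqref{eq:second}. By~\eqref{eq:gnz},
\[
ET^2=E\Bigl[T(\S)\int\xi(s,\S)\lambda(s\mid\S)\,ds\Bigr]+E\int\xi(s,\S)\bigl(T(\S\cup\{s\})-T(\S)\bigr)\lambda(s\mid\S)\,ds .
\]
In the first term, $Y_i(\S)$ does not depend on $s$. The inner integral is therefore at most $N\Lambda\beta$ in absolute value, where $\beta=\sup_{g\in\G}|\int Kg|$. In the second term,
\[
|T(\S\cup\{s\})-T(\S)|\le A(s)+\sum_i\eta(s-r_i)\sum_{s'\in\S}|K(s'-r_i)|,
\]
and the right side has expectation at most $A(s)+\Gamma\Lambda\|K\|_1$. Hence
\[
ET^2\le N\Lambda\beta\,(ET^2)^{1/2}+N\Lambda m(2R)\|K\|_2^2+N\Lambda^2\Gamma\|K\|_1^2 .
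\]
Since $x^2\le px+q$ implies $x\le p+\sqrt q$ for $p,q\ge0$, the error bound follows. Markov's inequality gives the coverage. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: $\sqrt N\rho_N\to\infty$.}
Fix $\Omega$ and let $f(x)=\kappa(x)\cos(\Omega\sqrt{|x|^2-b^2})$, which lies in $\B_{\Omega+1}$. Let $g=N^{-1/2}f/\|\kappa\|_2$. For large $N$, $\|g\|_\infty\le\min\{\psi(\Omega+1),\eta(b)\}$. Thus $g\in\G$ and $|g|\le\eta$ on $B(0,b)$. Outside that disc, $g$ has $L^2$ norm at most $N^{-1/2}$. Therefore
\[
\liminf_N\sqrt N\rho_N\ge\|\kappa\|_2^{-1}\int w(x)\kappa(x)\cosh\Bigl(\Omega\sqrt{b^2-|x|^2}\Bigr)dx,
\]
and the right side diverges as $\Omega\to\infty$.

\paragraph{Step 2: upper bounds.}
The function $\int(w-v)g+\int|v|\eta+\epsilon\|v\|_2$ is continuous and affine in $g\in\G$, and continuous and convex in $v\in L^2(B(0,R))$. Its infimum over $v$ is $\int wg$ if $\|(|g|-\eta)_+\|_{L^2(B(0,R))}\le\epsilon$. Otherwise the infimum is $-\infty$, as multiples of $\operatorname{sign}(g)(|g|-\eta)_+$ show. Since $\G$ is compact and convex, the minimax theorem (Sion 1958) gives
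\begin{equation}\label{eq:dual}
\min_{v\in L^2(B(0,R))}\bigl\{\bias(v)+\epsilon\|v\|_2\bigr\}=\rho(\epsilon,R).
\end{equation}
The minimum is attained by coercivity, and averaging over rotations makes the minimizer radial.

We have $m(2R)\le CR^2$ and $\|K\|_1\le\sqrt\pi R\|K\|_2$. With $\epsilon=N^{-1/2}$ and $R=R_N$, Theorem~\ref{thm:finite} gives $e(v)\le CR_N(\rho_N+N^{-1/2})$. By Step 1 this is the upper bound in (i).

With $\epsilon$ and $R$ fixed, Theorem~\ref{thm:finite} gives $\limsup\risk_N\le\Lambda\rho(\epsilon,R)$. As $\epsilon\to0$ and $R\to\infty$, maximizers of $\rho(\epsilon,R)$ have a subsequential limit $g\in\G$ with $|g|\le\eta$ a.e. So $\rho(\epsilon,R)\to\rho_\infty$, which is the upper bound in (ii).

\paragraph{Step 3: localization.}
Write $R=R_N$ and choose $\Omega_N$ with $\psi(\Omega_N)=1/N$.

\begin{lemma}\label{lem:local}
For large $N$ there is $h\in\B_{\Omega_N+1}$ such that:
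\begin{enumerate}[label=(\alph*)]
\item $\sum_iz_ih(\cdot-r_i)\in\G$ for all signs $z_i$ and all finite sets of points $r_i$ more than $2R$ apart;
\item $h=h_0+h_1$, where $|h_0|\le\min\{1,\eta\}\ind_{B(0,R)}$ and $\|h_1\|_2\le N^{-1/2}$;
\item $\int wh\ge\rho_N/4$ and $\int wh_0\ge\rho_N/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ attain $\rho_N$, and take $f\in\B_{\Omega_N}$ with $\|f-g\|_\infty\le1/N$. Then $E_\Omega(f)\le2\psi(\Omega)$ for $\Omega<\Omega_N$, and $E_\Omega(f)=0$ otherwise. Let $\nu=(\log N)^{-3/2}$, and let $\chi\in\B_\nu$ be the convolution of $\ind_{B(0,R/2)}$ with $\nu^2\kappa(\nu\,\cdot)$. Then $\chi\ge0$ and $\sum_i\chi(\cdot-r_i)\le1$. Because $\sqrt{\nu R}=(\log N)^{5/4}$, for large $N$ we have $\chi\ge1-N^{-2}$ on $B(0,b)$ and $\int_{|x|>R}\chi^2\le N^{-2}$. Put $h=f\chi/3$.

For (a), call the sum $H$. Then $|H|\le2/3\le\psi(\nu)$, which handles $\Omega<\nu$. For $\Omega\ge\nu$, replacing $f$ by its best approximation in $\B_{\Omega-\nu}$ gives $E_\Omega(H)\le E_{\Omega-\nu}(f)/3$. This is zero if $\Omega-\nu\ge\Omega_N$. Otherwise the Lipschitz condition gives $\omega(\Omega)-\omega(\Omega-\nu)\le C\nu(1+\log N)\to0$, so $E_\Omega(H)\le\frac23\psi(\Omega-\nu)\le\psi(\Omega)$.

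For (b), let $h_0$ be $h$ clipped to $[-\eta,\eta]$ on $B(0,R)$ and zero elsewhere. On that disc, $|h_1|\le((|g|-\eta)_++1/N)/3$. Outside it, $|h_1|\le\chi$. These bounds give $\|h_1\|_2\le N^{-1/2}$.

Both integrals in (c) equal $\rho_N/3+O(N^{-1/2})$, so Step 1 completes the proof.
\end{proof}

\paragraph{Step 4: two families of populations.}
Place the individuals more than $2R$ apart. Draw independent uniform signs $z_i$. Given $z$, let $\S$ be Poisson with intensity
\[
\lambda_z=\frac\Lambda2\Bigl(1+\gamma\sum_iz_ih(\cdot-r_i)\Bigr),\qquad\gamma=\min\Bigl\{\frac12,\frac1{10\sqrt\Lambda}\Bigr\}.
\]
By Lemma~\ref{lem:local}(a) and convexity, $\lambda_z$ satisfies Assumption~\ref{as:smooth}. Let $\lambda_z'$ use $h_0$ in place of $h$. Both intensities are at least $\Lambda/4$.

The Hellinger affinity of two Poisson processes is $\exp(-\frac12\int(\sqrt\lambda-\sqrt{\lambda'})^2)$. Their total variation distance is therefore at most $(\int(\sqrt\lambda-\sqrt{\lambda'})^2)^{1/2}$. Averaging over $z$,
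\[
E\int\bigl(\sqrt{\lambda_z}-\sqrt{\lambda'_z}\bigr)^2\le\frac{\Lambda\gamma^2}4N\|h_1\|_2^2\le\frac1{400}.
\]
So the two joint laws of $(z,\S)$, denoted $P$ and $P'$, are within $1/20$ in total variation.

Under $P'$, the pairs $(z_i,(\S-r_i)\cap B(0,R))$ are i.i.d.\ and independent of the rest of $\S$. By Bayes' rule, the posterior mean of $z_i$ is $\mu_i(\S)$, where
\[
\mu_i(S)=\tanh\Bigl(\sum_{s\in S}\artanh\bigl(\gamma h_0(s-r_i)\bigr)-\frac{\Lambda\gamma}2\int h_0\Bigr).
\]
For $|t|\le1$, let $q(u,t)$ be the $u$-quantile of the density $(1+ty/2)/2$ on $[-1,1]$. This density has mean $t/6$, and implicit differentiation gives $|\partial_tq|\le1/2$. Draw independent uniform $u_i$, independent of $(z,\S)$, and define
\[
\text{Family 0: }\ Y_i(S)=q(u_i,z_i),\qquad\qquad\text{Family 1: }\ Y_i(S)=q(u_i,\mu_i(S)).
\]
For fixed $(z,u)$, each family gives a population with fixed potential outcomes and design $\lambda_z$. In Family 0 there is no effect, so $\Theta=0$. In Family 1, $|\tau_i(s\mid S)|\le\frac12\artanh|\gamma h_0(s-r_i)|\le\eta(s-r_i)$. Both families satisfy Assumption~\ref{as:decay}.

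The outcome density is affine in $t$. Hence, under $P'$ and given $\S$, the observed outcomes in both families are independent with densities $(1+\mu_i(\S)y/2)/2$. The two laws of the data coincide under $P'$, so under $P$ they are within $1/10$ in total variation.

\paragraph{Step 5: separation.}
In Family 1 under $P'$, $\Theta$ is an average of $N$ i.i.d.\ variables with bounded variance. Write $\mu=\mu_i(\S)$ and $I=\int wh_0$. By the tower property,
\[
E\sum_{s\in\S}w(s-r_i)\,\mu=E\,z_i\sum_{s\in\S}w(s-r_i)=\frac{\Lambda\gamma}2I .
\]
Applying~\eqref{eq:gnz} given $z$, and using $E\mu=0$ and $Ez_i\mu=E\mu^2$,
\[
E\sum_{s\in\S}w(s-r_i)\,\mu_i(\S\setminus\{s\})=\frac{\Lambda\gamma}2I\,E\mu^2 .
\]
Thus $E\Theta=\Lambda\gamma(1-E\mu^2)I/12$.

By~\eqref{eq:second} and $|h_0|\le\eta$, the second moment of $\artanh\mu$ is bounded by a constant depending only on $\Lambda$ and $\eta$. Therefore $1-E\mu^2\ge c$, and $\Delta:=E\Theta/2\ge c\rho_N$. By Step 1 and Chebyshev's inequality, $P'(\Theta<\Delta)\to0$. Hence $P(\Theta<\Delta)\le1/20+o(1)$ in Family 1.

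Write $P_0$ and $P_1$ for the two families under $P$. For any estimator $\tilde\Theta$,
\[
P_0\bigl(|\tilde\Theta|\ge\tfrac\Delta2\bigr)+P_1\bigl(|\tilde\Theta-\Theta|\ge\tfrac\Delta2\bigr)
\ge P_0\bigl(|\tilde\Theta|\ge\tfrac\Delta2\bigr)+P_1\bigl(|\tilde\Theta|<\tfrac\Delta2\bigr)-P_1(\Theta<\Delta)\ge\tfrac45
\]
for large $N$. So for some fixed population the error is at least $\Delta/2$ with probability at least $2/5$. This proves the lower bound in (i). The lower bound in (ii) follows from $\rho_N\ge\rho_\infty$, and (iii) follows from Step 1. In the same way, a uniformly valid 95\% interval contains both $0$ and a point of $[\Delta,\infty)$ with $P_0$-probability at least $3/4-o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}

Let $\delta=\sqrt{D^2-a^2}$ and $u=\sqrt{|x|^2-D^2}$. The function $\zeta W$ is smooth, odd, and supported in $[-\Omega-1,\Omega+1]$, and $|W^{(j)}(t)|\le(1+|t|)(1+D)^je^{\delta|t|}$. Integrating by parts $j$ times gives $|v^*(x)|\le CM(C(1+D)j^2/u)^j$. Optimize over $j$ and use $|x|\le D+u$ to obtain
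\begin{equation}\label{eq:decay}
|v^*(x)|\le CM\exp\Bigl(-c\sqrt{|x|/(1+D)}\Bigr).
\end{equation}

Let $f\in\B_\Omega$ have circle average $F$, and put $G(u)=F(\sqrt{u^2+D^2})$. Since $F$ is even, $G$ is even and entire. It has exponential type at most $\Omega$ and is bounded on $\R$, so $uG(u)$ has spectrum in $[-\Omega,\Omega]$. It is therefore reproduced by convolution with $\pi^{-1}\int_0^\infty\zeta(t)\cos(tu)\,dt$. This holds on $\R$ and, by analyticity, on $\mathbb C$. Evaluate at $iy$ with $y=\sqrt{D^2-r^2}$ and $r<D$. Because $uG(u)$ is odd,
\[
F(r)=G(iy)=\frac2\pi\int_0^\infty G(u)\Bigl(\int_0^\infty\zeta(t)\,\frac{\sinh(ty)}y\,\sin(tu)\,dt\Bigr)u\,du .
\]
Average over $r=|x|$ against $w$. On $|x|>D$ the radial area element is $2\pi u\,du$, so the result is $\int wf=\int v^*f$.

By~\eqref{eq:decay}, $\|v\|_\infty\le CM$, $\|v\|_2\le CM(1+D)$, and $\|v\|_1\le CM(1+D)^2$. For $D\le\log N$ and large $N$, the mass of $|v^*|$ outside $B(0,R_N)$ is at most $MN^{-2}/2$. Given $g\in\G$, take $f\in\B_\Omega$ within $\psi(\Omega)$ of $g$. Then $\|f\|_\infty\le2$ and $|\int Kg|\le\|K\|_1\psi(\Omega)+MN^{-2}$. Also $\int|v|\eta=0$. The bound on $e(v)$ follows from its definition. \qed

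\subsection{Proof of Theorem~\ref{thm:rates}}

In parts (i) and (ii), let $\epsilon=N^{-1/2}/(2R_N)$ and $L=\log(1/\epsilon)$. Any $g\in\G$ with $|g|\le\epsilon$ outside $B(0,d_0)$ is feasible for $\rho_N$. The annulus $a\le|x|\le a+1/L$ has $w$-mass at least $c/L^2$.

\paragraph{Part (i).}
The stated frequency satisfies $\Omega=\sqrt{\log N}/\sigma+O(1)$, so Theorem~\ref{thm:closed} gives the upper bound.

For the lower bound, let $\Omega$ solve $\omega(\Omega)+d_0\Omega=L$. Again $\Omega=\sqrt{\log N}/\sigma+O(1)$. The function $g(x)=\epsilon\cos(\Omega\sqrt{|x|^2-d_0^2})$ lies in $\B_\Omega$, and $\|g\|_\infty\le\epsilon e^{d_0\Omega}=\psi(\Omega)$. So $g$ is feasible. It is positive on $B(0,d_0)$ and at least $c\epsilon\exp(\Omega\sqrt{d_0^2-a^2})$ on the annulus above. Theorem~\ref{thm:main} gives the claim.

\paragraph{Part (ii).}
The map $z\mapsto\cosh(\pi z/2\sigma)$ sends the strip $|\Imag z|<\sigma$ onto the right half-plane and identifies only $z$ with $-z$. Hence setting $F(z)=G(u)$ whenever
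\[
\cosh(\pi z/2\sigma)=\cosh(\pi d_0/2\sigma)\cosh(\pi u/2\sigma)
\]
defines a bijection between even holomorphic functions on the strip that preserves the supremum norm. Real $z$ with $|z|\ge d_0$ correspond to real $u$. The point $z=r\in[0,d_0]$ corresponds to $u=i\sigma(1-\theta(r))$.

\emph{Lower bound.} Take $G(u)=\epsilon\cos(Lu/\sigma)$. Then $|F|\le1$ on the strip, $|F(r)|\le\epsilon$ for $r\ge d_0$, and $F(r)\ge\epsilon^{\theta(r)}/2$ for $r\le d_0$. The function $g(x)=F(|x|)$ extends holomorphically to $\{|\Imag z|<\sigma\}\subset\mathbb C^2$ with the same bound. Lemma~\ref{lem:tube} gives $E_\Omega(g)\le C(1+\Omega)e^{-\sigma\Omega}$.

Let $f$ be a best approximation of $g$ in $\B_{\Omega'}$, where $\Omega'=2\log N/\sigma$. Then $\|f-g\|_\infty\le1/N$, and $E_\Omega(f)\le C(\log N)e^{-\sigma\Omega}$ for all $\Omega$. So $f/(C\log N)$ is feasible. Since $\theta$ is Lipschitz near $a$, we get $\rho_N\ge c\,\epsilon^{\theta(a)}L^{-3}$.

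\emph{Upper bound.} Take $h$ from Lemma~\ref{lem:local}. Then $h\in\G\cap\B_J$ for an integer $J=O(\log N)$, and $\|h\|_{L^2(|x|>d_0)}\le N^{-1/2}$. Let $f_0=0$, $f_J=h$, and let $f_k\in\B_k$ be a best approximation of $h$ for $0<k<J$. Each difference $f_{k+1}-f_k$ is at most $2\psi(k)e^{\sigma(k+1)}\le C$ on $\{|\Imag z|\le\sigma\}$. The circle average $F$ of $h$ is therefore bounded by $C\log N$ on the strip. By the Cauchy--Schwarz inequality, $\|F\|_{L^2[d_0,\infty)}\le CN^{-1/2}$.

On an interval $I\subset[d_0,\infty)$ of length $1/J$, Bernstein's inequality puts $F$ within $1/(j+1)!\le1/N$ of a polynomial $P$ of degree $j=\lceil\log N\rceil$. Expanding in Legendre polynomials gives $\sup_I|P|\le(j+1)|I|^{-1/2}\|P\|_{L^2(I)}$. Hence $|F|\le C(\log N)^{3/2}N^{-1/2}$ on $[d_0,\infty)$.

The three-lines theorem applied to $G$ now gives $|F(r)|\le C(\log N)^{3/2}N^{-\theta(r)/2}$ for $r\le d_0$. Since $\theta$ is increasing, $\rho_N\le4\int wh\le C(\log N)^{3/2}N^{-\theta(a)/2}$. Theorem~\ref{thm:main} completes the proof.

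\paragraph{Part (iii).}
Hardy's theorem (Hardy 1933; Folland and Sitaram 1997) states that $f=0$ if $|f(x)|\le Ce^{-|x|^2/2\ell^2}$ and $|\hat f(\xi)|\le Ce^{-t^2|\xi|^2/2}$ for some $t>\ell$.

Let $\ell<\sigma$, and let $g\in\G$ satisfy $|g|\le\eta$. For $f\in\B_\Omega$, the Fourier transform of $f\kappa$ vanishes on $|\xi|>\Omega+1$. Hence $|\widehat{g\kappa}(\xi)|\le\psi(|\xi|-1)$ for $|\xi|>1$. Hardy's theorem with $t\in(\ell,\sigma)$ gives $g\kappa=0$, so $\rho_\infty=0$.

If $\ell>\sigma$, truncating the Fourier transform gives $E_\Omega(\eta)\le e^{-\ell^2\Omega^2/2}$. A small multiple of $\eta$ then lies in $\G$, so $\rho_\infty>0$. In both cases, apply Theorem~\ref{thm:main}(ii).

\paragraph{Part (iv).}
Note that $r_*^{-q}=(r_*/\sigma)^p=\sigma^{-pq/(p+q)}$. Let $0\le\phi\le1$ be smooth, equal to $1$ on $B(0,1/2)$, and supported in $B(0,1)$. The function $g=c\,r_*^{-q}\phi(\cdot/r_*)$ satisfies $|g|\le\eta$. It also satisfies $E_\Omega(g)\le cC\,r_*^{-q}\min\{1,(r_*\Omega)^{-p}\}\le\psi(\Omega)$ for small $c$. Hence $\rho_\infty\ge c\,r_*^{-q}$ once $r_*\ge2b$. The lower bound follows because the constant in Theorem~\ref{thm:main} does not depend on $\psi$.

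For the upper bound, fix an integer $k>p$. Choose $v=r_*^{-2}v_0(\cdot/r_*)$, with $v_0$ radial and supported on $1\le|x|\le2$, such that $\int K|x|^{2j}=0$ whenever $0\le2j<k$. This prescribes finitely many moments of $v_0$, each at most $1$, so $v_0$ can be bounded uniformly in $\sigma$. If $p<2$, take $k=2$ and $v_0$ constant.

Being radial, $K$ annihilates all polynomials of degree below $k$. Taylor's theorem and Bernstein's inequality give $|\int Kf|\le C\|f\|_\infty\min\{1,(r_*\Omega)^k\}$ for $f\in\B_\Omega$. Any $g\in\G$ is a sum of functions in $\B_{2^j/\sigma}$, $j\ge0$, with norms at most $C2^{-jp}$. Therefore
\[
\bias(v)\le C\sum_{j\ge0}2^{-jp}\min\{1,(2^jr_*/\sigma)^k\}+Cr_*^{-q}\le C\sigma^{-pq/(p+q)}.
\]
Theorem~\ref{thm:finite} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

Write $R=R_N$ and $k=k_N$, and let $\lesssim$ denote an inequality up to a power of $\log N$. Put $X_i=\sum_{s\in\S}K(s-r_i)Y_i(\S\setminus\{s\})$, so that $N(\hat\Theta_{v_N}-\Theta)=T=\sum_iX_i$. The variable $X_i$ depends only on $\S\cap B(r_i,R)$. If $Z$ is a bounded function of $\S\setminus B(r_i,R)$, then~\eqref{eq:gnz} gives
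\begin{equation}\label{eq:center}
|EX_iZ|=\Bigl|E\,ZY_i(\S)\int K(s-r_i)\lambda(s\mid\S)\,ds\Bigr|\le\Lambda\bias(v_N)\|Z\|_\infty .
\end{equation}

Write $j\sim i$ if $|r_i-r_j|\le2R$. Let $T_i=\sum_{j\sim i}X_j$ and $Q=\sum_iX_iT_i$. Let $Q_i$ be the part of $Q$ that involves no $X_j$ with $j\sim i$. Both $T-T_i$ and $Q_i$ are functions of $\S\setminus B(r_i,R)$.

Iterating~\eqref{eq:gnz} bounds the $p$th factorial moment of the number of treatments in a set by the $p$th power of $\Lambda$ times its area. So, in every fixed $L^p$, $X_i\lesssim k$, $T_i\lesssim k$, and $Q-Q_i\lesssim k^2$, while $\hat X_i-X_i$ is bounded. Theorem~\ref{thm:finite} and (a) give $ET^2\lesssim Nk^2$.

Let $q=Nk^2(\log N)^{-A}/4$, with $A$ from (b). Then $E|\hat Q-Q|\lesssim Nk$, so $E|\hat Q-Q|=o(q)$ by (a). By (b), $\Pr(Q\ge2q)\to1$ and $\hat Q/Q\to1$ in probability.

Let $\phi$ be bounded with a bounded derivative, and let $\bar\phi$ be its standard normal expectation. The Stein equation $f'(t)-tf(t)=\phi(t)-\bar\phi$ has a solution with $f$, $f'$, and $f''$ bounded (Chen et al.\ 2011, Lemma 2.4). Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,1]$, and one on $[2,\infty)$. Define $\Phi(t,y)=\chi(y/q)f(t/\sqrt y)/\sqrt y$, with $\Phi=0$ for $y\le q$. Then
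\[
|\Phi|\le Cq^{-1/2},\qquad|\partial_t^2\Phi|\le Cq^{-3/2},\qquad|\partial_y\Phi|\le Cq^{-3/2}(1+|t|/\sqrt q).
\]
Decompose
\begin{align*}
E\,T\Phi(T,Q)={}&\sum_iEX_i\bigl[\Phi(T,Q)-\Phi(T-T_i,Q)\bigr]\\
&+\sum_iEX_i\bigl[\Phi(T-T_i,Q)-\Phi(T-T_i,Q_i)\bigr]+\sum_iEX_i\Phi(T-T_i,Q_i).
\end{align*}
By Taylor's theorem and H\"older's inequality, the first sum equals $E\,Q\,\partial_t\Phi(T,Q)$ up to an error $\lesssim Nk^3q^{-3/2}\lesssim N^{-1/2}$. The second sum is $\lesssim Nk^3q^{-3/2}(1+\sqrt{Nk^2/q})\lesssim N^{-1/2}$. By~\eqref{eq:center} and (a), the third is $O(N\bias(v_N)/\sqrt q)=o(1)$.

Therefore $E[\chi(Q/q)(\phi(T/\sqrt Q)-\bar\phi)]\to0$. Since $\chi(Q/q)=1$ with probability tending to one, $T/\sqrt Q$ is asymptotically standard normal, and so is $T/\hat Q^{1/2}$.

It remains to check (a) for the two choices of weights. Both have $M=N^{o(1)}$ and $\psi(\Omega)\le N^{-1/2}e^{-\sqrt{\log N}}$. Theorem~\ref{thm:closed} gives $\bias(v_N)\le\pi R^2k\,\psi(\Omega)+1/N$, which is the second half of (a). Then~\eqref{eq:dual} gives $\rho_N\le CRkN^{-1/2}$. The proof of Theorem~\ref{thm:rates}(i) shows $\sqrt N\rho_N\ge e^{c\sqrt{\log N}}$, so $k$ exceeds every power of $\log N$. \qed

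\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Akhiezer, N.\ I., and B.\ Ya.\ Levin (1960). A generalization of S.\ N.\ Bernstein's inequality for derivatives of entire functions. In \emph{Studies on Modern Problems of the Theory of Functions of a Complex Variable}. Fizmatgiz (in Russian).
\item Amarasingham, A., M.\ Harrison, N.\ Hatsopoulos, and S.\ Geman (2012). Conditional modeling and the jitter method of spike resampling. \emph{Journal of Neurophysiology} 107.
\item Armstrong, T., and M.\ Koles\'ar (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86.
\item Baddeley, A., J.\ M{\o}ller, and A.\ Pakes (2008). Properties of residuals for spatial point processes. \emph{Annals of the Institute of Statistical Mathematics} 60.
\item Batenkov, D., L.\ Demanet, and H.\ Mhaskar (2019). Stable soft extrapolation of entire functions. \emph{Inverse Problems} 35.
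\item Boas, R.\ P.\ (1954). \emph{Entire Functions}. Academic Press.
\item Borusyak, K., and P.\ Hull (2023). Nonrandom exposure to exogenous shocks. \emph{Econometrica} 91.
\item Butts, K.\ (2023). Difference-in-differences with geocoded microdata. \emph{Journal of Urban Economics} 133.
\item Caetano, C., G.\ Caetano, L.\ Goff, and E.\ Nielsen (2025). Identification of causal effects with a bunching design. arXiv:2507.05210.
\item Chen, L., L.\ Goldstein, and Q.-M.\ Shao (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Comets, F., and M.\ Jan\v{z}ura (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. \emph{Journal of Applied Probability} 35.
\item Conley, T.\ (1999). GMM estimation with cross sectional dependence. \emph{Journal of Econometrics} 92.
\item Currie, J., L.\ Davis, M.\ Greenstone, and R.\ Walker (2015). Environmental health risks and housing values. \emph{American Economic Review} 105.
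\item Diamond, R., and T.\ McQuade (2019). Who wants affordable housing in their backyard? \emph{Journal of Political Economy} 127.
\item Donoho, D.\ (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics} 22.
\item Eckles, D., N.\ Ignatiadis, S.\ Wager, and H.\ Wu (2025). Noise-induced randomization in regression discontinuity designs. \emph{Biometrika} 112.
\item Faridani, S., and M.\ Leung (2026). Designing spatial treatments. arXiv:2609.08335.
\item Folland, G., and A.\ Sitaram (1997). The uncertainty principle: a mathematical survey. \emph{Journal of Fourier Analysis and Applications} 3.
\item Georgii, H.-O.\ (1976). Canonical and grand canonical Gibbs states for continuum systems. \emph{Communications in Mathematical Physics} 48.
\item Guan, Y., G.\ Page, B.\ Reich, M.\ Ventrucci, and S.\ Yang (2023). Spectral adjustment for spatial confounding. \emph{Biometrika} 110.
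\item Hardy, G.\ H.\ (1933). A theorem concerning Fourier transforms. \emph{Journal of the London Mathematical Society} 8.
\item Huang, X.\ (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.
\item Linden, L., and J.\ Rockoff (2008). Estimates of the impact of crime risk on property values from Megan's Laws. \emph{American Economic Review} 98.
\item Nguyen, X.\ X., and H.\ Zessin (1979). Integral and differential characterizations of the Gibbs process. \emph{Mathematische Nachrichten} 88.
\item Paciorek, C.\ (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. \emph{Statistical Science} 25.
\item Papadogeorgou, G., K.\ Imai, J.\ Lyall, and F.\ Li (2022). Causal inference with spatio-temporal data. \emph{Journal of the Royal Statistical Society B} 84.
\item Pollinger, S.\ (2023). Kinks know more. Working paper.
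\item Pollmann, M.\ (2020). Causal inference for spatial treatments. arXiv:2011.00373, as subsequently revised.
\item Sion, M.\ (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8.
\item Wang, Y., C.\ Samii, H.\ Chang, and P.\ M.\ Aronow (2025). Design-based inference for spatial experiments under unknown interference. \emph{Annals of Applied Statistics} 19.
\end{list}

\end{document}
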